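\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\Hb{\mathbb H}
\def\Cl{\mathrm{Cl}_K^+}\def\cC{\mathcal C}\def\cQ{\mathcal Q}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\eps{\varepsilon}
\def\fa{\mathfrak a}\def\fp{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Concentration of closed geodesics in homology without subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short and effective proof of Nordentoft's theorem on the limiting direction, in the homology of a modular curve, of the closed geodesics attached to a subgroup of a narrow class group. It uses neither Waldspurger's formula nor subconvexity. By a separate argument we shorten the proof of the level aspect version and improve its exponent.
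\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$, and let $K$ run through the real quadratic fields in which $p$ splits, say $p\mathcal O_K=\fp_1\fp_2$. Write $d$ for the discriminant. Each narrow ideal class $A\in\Cl$ determines an oriented closed geodesic $\cC_A(p)$ on $Y_0(p)=\Gamma_0(p)\backslash\Hb$, and Duke \cite{Du} showed that these curves equidistribute as $d\to\infty$. For a subgroup $H\le\Cl$ put
\[ v_H:=\sum_{A\in H}[\cC_A(p)]\in V_p:=H_1(Y_0(p),\R). \]
Nordentoft \cite{No} discovered that $v_H$ has a limiting direction. He bounds its Eisenstein coordinate from below by theorems of Hecke and Siegel. For the cuspidal coordinates he uses Popa's form of Waldspurger's formula \cite{Po} and Michel's subconvexity theorem for Rankin--Selberg $L$-functions \cite{Mi}. The subconvex bound has since been improved (see \cite{HY}), but we know of no proof that dispenses with it. Here we replace both of these deep inputs by the Cauchy--Schwarz inequality and a divisor sum.

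\subsection{Statement of results}
Let $v_E\in V_p$ be the class of $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, a loop around the cusp $\infty$. Let $J\in\Cl$ be the class of $(\sqrt d)$, and let $E_H$ be the Eisenstein coordinate of $v_H$ (Section \ref{sec:coh}).

\begin{thm}\label{thm:main}
Fix $p$ and a norm on $V_p$. If $H\le\Cl$ contains neither $\fp_1$ nor $J$, then $E_H<0$ and
\[ \Bigl\|\frac{v_H}{|E_H|}+v_E\Bigr\|\ll\frac{(\log\log d)^8}{\log d}, \]
with an effective constant independent of $K$ and $H$. In particular, $v_H$ tends to $-v_E$ in the sphere $(V_p-\{0\})/\R_{>0}$ as $d\to\infty$.
\end{thm}

The last assertion is the main theorem of \cite{No} (Theorem 1.1 there), with no added hypothesis. The rate is logarithmic: we do not recover the ineffective power saving of \cite[Theorem 5.1]{No}.

Apart from classical facts, the proof needs only the absence of Siegel zeros \cite{OA}, in place of Siegel's theorem. So that nothing is hidden in this citation, we include its half-page proof in the appendix.

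\subsubsection{Varying the level}
For $0<a<p$ define $0<a^*<p$ by $aa^*\equiv-1\bmod p$, and put $M_a=\begin{psmallmatrix}a&-(aa^*+1)/p\\p&-a^*\end{psmallmatrix}$. Following \cite{No}, call a basis $B$ of $V_p$ \emph{basic} if it consists of classes of matrices among $T^{\pm1}$, $\begin{psmallmatrix}1&0\\\pm p&1\end{psmallmatrix}$ and the $M_a$. Let $\|\cdot\|_B$ be the sup norm in these coordinates.

\begin{thm}\label{thm:level}
Suppose that $H\supset(\Cl)^2$ contains neither $\fp_1$ nor $J$. Then, uniformly in $p$ and in the basic basis $B$,
\[ \Bigl\|\frac{v_H}{\|v_H\|_B}+v_E\Bigr\|_B\ll_\eps p^{3/2+\eps}d^{-1/12+\eps}. \]
\end{thm}

This is \cite[Theorem 1.5]{No} with $p^{3/2}$ in place of $p^2$.\footnote{The hypothesis stated there is that no unit has norm $-1$, but the proof uses $J\notin(\Cl)^2$. This is stronger (take $d=136$), and without it $E_H=0$ by \eqref{eq:EH}.} For this theorem we keep the $L$-function inputs of \cite{No}, and replace its Section 6 by Stokes' theorem. It plays no part in the proof of Theorem \ref{thm:main}.

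\subsection{The method of proof}
Let $f$ be a cuspidal eigenform and $q$ a split prime. Up to a root of unity, $f(z)$ and $qf(qz)$ have the same period over the geodesics, yet they are nearly orthogonal. With $k$ split primes we obtain $2^k$ such forms, and a count of pairs of nearby geodesics shows that their common period is exponentially small in $k$. If there are too few small split primes for this, then the geodesics are short and the Eisenstein coordinate is large, and the trivial bound suffices.

Playing split primes against a count of pairs goes back to Linnik, and Lemma \ref{lem:count} is a version of his basic lemma (see \cite{ELMV}). Counts of the same shape occur in \cite{GZ}. Venkatesh \cite{Ve} amplified toric periods by split primes, assuming that there are enough of them. The closest argument we know is Kim's proof of the mixing conjecture \cite{Ki}, which also averages $2^k$ translates and counts pairs. It uses high moments and draws its primes from a zero-free half-plane. Our count loses only a power of $\log d$, so a second moment is enough. The division into two cases according to the size of an Euler product is in the spirit of \cite{HS}.

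\section{Arithmetic background}
Throughout, $z=x+iy$, $d\mu=dx\,dy/y^2$, $q$ is a prime, $\chi_d=(\frac d\cdot)$, and $\tau$ is the divisor function. For $F$ in the space $S_2(N)$ of weight two cusp forms, $\|F\|_N^2=\int_{Y_0(N)}|F|^2dx\,dy$.

\subsection{Quadratic forms and closed geodesics}\label{sec:forms}
Let $N$ be a product of distinct split primes, and choose $r$ with $r^2\equiv d\bmod 4N$. Then $(r,N)=1$. We use the same $r$ for all divisors of $N$. Let $\cQ_N$ be the set of integral forms $Q=[a,b,c]$ of discriminant $d$ with $N\mid a$ and $b\equiv r\bmod 2N$. For any form of discriminant $d$, sending $\theta=(r+\sqrt d)/2$ to
\[ X_Q=\begin{pmatrix}(r-b)/2&-c\\a&(r+b)/2\end{pmatrix} \]
embeds $\mathcal O_K=\Z[\theta]$ in $M_2(\Z)$, and $X_{Q\circ g}=g^{-1}X_Qg$ for $g\in\SL_2(\Z)$. Modulo $N$ this matrix has determinant zero and invertible trace, so its kernel is a line. We have $Q\in\cQ_N$ exactly when that line is spanned by $\binom10$. Hence every $\SL_2(\Z)$-class meets $\cQ_N$, and a matrix in $\SL_2(\Z)$ carrying one form of $\cQ_N$ to another lies in $\Gamma_0(N)$. So Gauss's correspondence identifies $\cQ_N/\Gamma_0(N)$ with $\Cl$.

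Let $\gamma_Q$ be the image of the least totally positive unit greater than $1$. It generates the stabilizer of $Q$ modulo $\pm1$, and its axis is $S_Q=\{a|z|^2+bx+c=0\}$. For $Q\in\cQ_N$ in the class $A$, the arc of $S_Q$ from $z$ to $\gamma_Qz$ projects to the closed geodesic $\cC_A(N)$ on $Y_0(N)$.\footnote{The formula displayed in \cite[\S3.1]{No} gives $\gamma_Q^{-1}$. Our orientation is the one that agrees with Hecke's formula as used there, and with the example $p=11$, $d=92$ given there. Reversing it only changes the sign of $v_H$.} By the class number formula,
\begin{equation}\label{eq:length}
\sum_A\operatorname{length}\cC_A(N)=2\sqrt d\,L(1,\chi_d).
\end{equation}
For $q\mid N$, conjugation by $\operatorname{diag}(q,1)$ takes $X_{[a,b,c]}$ to $X_{[a/q,b,qc]}$. Also, $[a,b,c]$ is the Dirichlet composite of $[a/q,b,qc]$ and $[q,b,ac/q]$, and the class of the last form depends only on $r$. Therefore
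\begin{equation}\label{eq:dilate}
z\mapsto qz\quad\text{maps }\cC_A(N)\text{ to }\cC_{AP_q}(N/q),
\end{equation}
where $P_q$ is the class of a prime above $q$ and does not depend on $A$.

\subsection{Cohomology}\label{sec:coh}
Let $E_2^*(z)=1-\frac3{\pi y}-24\sum_{n\ge1}\sigma_1(n)e^{2\pi inz}$, and put
\[ \omega_E=\Re\frac{pE_2^*(pz)-E_2^*(z)}{p-1}\,dz,\qquad E_H=\langle v_H,\omega_E\rangle. \]
A basis of $H^1(Y_0(p),\R)$ is given by $\omega_E$ together with $\Re(f\,dz)$ and $\Im(f\,dz)$, where $f$ runs over the normalized Hecke eigenforms in $S_2(p)$. The class $v_E$ pairs to $1$ with $\omega_E$ and to $0$ with the others. We shall use the Eichler--Shimura bound $|a_f(q)|\le2\sqrt q$.

For a character $\chi$ of $\Cl$ and a form $F$ of weight two and level $N$, put
\[ W_N(F,\chi)=\sum_{A\in\Cl}\chi(A)\int_{\cC_A(N)}F(z)\,dz. \]
The corresponding untwisted sum over $A\in H$ is the mean of $W_N(F,\chi)$ over the group $H^\perp$ of characters trivial on $H$. Hecke's formula \cite[(68)]{DIT}, combined with the functional equation, states that
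\begin{equation}\label{eq:hecke}
W_1(E_2^*,\chi)=\begin{cases}12\pi^{-2}\sqrt d\,L(1,\chi),&\chi(J)=-1,\\0,&\chi(J)=1.\end{cases}
\end{equation}

\subsection{Values at $s=1$}
The following result of OpenAI \cite{OA} is proved in the appendix. See also \cite{Ke,Gr}.

\begin{thm}\label{thm:siegel}
There is an effective $c>0$ such that $L(\beta,\chi_D)\ne0$ for every fundamental discriminant $D\ne1$ and every real $\beta>1-c/\log|D|$.
\end{thm}

All our estimates will be compared through the single quantity
\[ Z:=\zeta_K(\sigma_0)\le\zeta(\sigma_0)^2\ll(\log d)^2,\qquad \sigma_0:=1+1/\log d. \]

\begin{lemma}\label{lem:L1}
We have $L(1,\chi_d)\ll Z/\log d$. For each character $\chi\neq1$ of $\Cl$, the value $L(1,\chi)$ is positive and $\gg1/Z$.
\end{lemma}
\begin{proof}
Let $L(s)$ be any of these $L$-functions, and $\Lambda(s)$ its completion. It is entire of conductor $d$. Its coefficients are real, as $\chi(\bar\fa)=\overline{\chi(\fa)}$, so it is positive for $s>1$. By the classical zero-free region \cite[Theorem 5.35]{IK}, a zero within $c'/\log d$ of $1$ must be a real zero belonging to a real character. A real $\chi$ is a genus character, with $L(s,\chi)=L(s,\chi_{d_1})L(s,\chi_{d_2})$ and $d=d_1d_2$. So Theorem \ref{thm:siegel} gives $|1-\rho|\gg1/\log d$ for all zeros $\rho$ of $\Lambda$. For $1\le\sigma\le\sigma_0$ it follows that $|\sigma_0-\rho|\ll|\sigma-\rho|$, and Hadamard's formula gives
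\[ 0\le\frac{\Lambda'}{\Lambda}(\sigma)=\sum_\rho\Re\frac1{\sigma-\rho}\ll\sum_\rho\Re\frac1{\sigma_0-\rho}=\frac{\Lambda'}{\Lambda}(\sigma_0)\ll\log d. \]
Integrating, we get $L(1)\asymp L(\sigma_0)$. Finally $L(\sigma_0,\chi_d)=Z/\zeta(\sigma_0)$, and $L(\sigma_0,\chi)\ge1/Z$ by comparing Euler factors.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
In view of the basis in Section \ref{sec:coh}, the theorem follows on dividing the second of the next two bounds by the first.

\begin{prop}\label{prop:eis}
If $\fp_1,J\notin H$, then $-E_H\gg\sqrt d/(pZ)$, with an absolute constant.
\end{prop}

\begin{prop}\label{prop:cusp}
For every normalized eigenform $f\in S_2(p)$ and every character $\chi$ of $\Cl$,
\[ W_p(f,\chi)\ll_p\frac{\sqrt d}{Z}\cdot\frac{(\log\log d)^8}{\log d}. \]
\end{prop}

\subsection{The Eisenstein contribution}
Here we argue as in \cite[\S5.1]{No}.

\begin{proof}[Proof of Proposition \ref{prop:eis}]
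By \eqref{eq:dilate} and \eqref{eq:hecke},
\begin{equation}\label{eq:EH}
-E_H=\frac{6\sqrt d}{\pi^2(p-1)}\cdot\frac1{|H^\perp|}\sum_{1\ne\chi\in H^\perp}(1-\chi(J))(1-\Re\chi(P_p))\,L(1,\chi).
\end{equation}
The weights $(1-\chi(J))(1-\Re\chi(P_p))$ lie in $[0,4]$ and vanish at $\chi=1$. Neither $J$ nor $P_p=[\fp_1]^{\pm1}$ is in $H$, so their mean over $H^\perp$ is $1+\mathbf 1_{JP_p\in H}\ge1$. Now apply Lemma \ref{lem:L1}.
\end{proof}

\subsection{The cuspidal contribution}
We use the following bound, which involves no cancellation. It is proved in Section \ref{sec:count}.

\begin{prop}\label{prop:restrict}
Let $1<N\le\sqrt d$ be a product of distinct split primes. For all $F\in S_2(N)$,
\[ \sum_A\int_{\cC_A(N)}|F(z)|\,|dz|\ll\|F\|_N\sqrt{d/N}\,(\log d)^8, \]
with an absolute constant.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
We may assume that $d$ is large in terms of $p$. Put $k=\lceil100\log\log d\rceil$ and $I=(p+20,\,d^{1/(4k)}]$.

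\emph{Case 1: $I$ contains $k$ split primes $q_1,\dots,q_k$.} Put $N_i=pq_1\cdots q_i$, so that $N_k\le\sqrt d$. Choose $r$ for the level $N_k$, compatibly with the given residue modulo $2p$. Define $F_i\in S_2(N_i)$ by $F_0=f$ and
\[ F_i(z)=F_{i-1}(z)+\chi(P_{q})\,qF_{i-1}(qz),\qquad q=q_i. \]
By \eqref{eq:dilate}, each of the two summands contributes $W_{N_{i-1}}(F_{i-1},\chi)$ to $W_{N_i}(F_i,\chi)$. Hence
\[ W_{N_k}(F_k,\chi)=2^kW_p(f,\chi). \]
At level $N_i$ each summand has squared norm $(q+1)\|F_{i-1}\|_{N_{i-1}}^2$. The trace of $qF_{i-1}(qz)$ down to level $N_{i-1}$ is $T_qF_{i-1}=a_f(q)F_{i-1}$, so their inner product has modulus $|a_f(q)|\,\|F_{i-1}\|^2_{N_{i-1}}$. Since $q\ge23$,
\[ \|F_i\|_{N_i}^2\le2(q+1+2\sqrt q)\|F_{i-1}\|_{N_{i-1}}^2\le3q\,\|F_{i-1}\|^2_{N_{i-1}}. \]
Thus $\|F_k\|_{N_k}^2\ll_p3^kN_k$, and Proposition \ref{prop:restrict} gives
\[ W_p(f,\chi)\ll_p(3/4)^{k/2}\sqrt d\,(\log d)^8\ll\sqrt d\,(\log d)^{-6}. \]
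This is enough, because $Z\ll(\log d)^2$.

\emph{Case 2: $I$ contains fewer than $k$ split primes.} We have
\[ \log Z=\sum_q(1+\chi_d(q))q^{-\sigma_0}+O(1). \]
By Mertens' estimates, up to $O_p(1)$, the split primes $q\le d^{1/(4k)}$ contribute at most $2\log\log k$. The primes $q>d^{1/(4k)}$ contribute at most $2\log k$, and the ramified primes at most $\log\log\log d\le\log k$. So $Z\ll_pk^4$. As $y|f(z)|$ is bounded, \eqref{eq:length} and Lemma \ref{lem:L1} give
\[ W_p(f,\chi)\ll_p\frac{\sqrt d\,Z}{\log d}\ll_p\frac{\sqrt d}{Z}\cdot\frac{k^8}{\log d}.\qedhere \]
\end{proof}

\section{The counting argument}\label{sec:count}
In this section $N$ is as in Proposition \ref{prop:restrict}, and all constants are absolute.

\subsection{Pairs of forms}
For $Q=[a,b,c]$ and $Q'=[a',b',c']$ in $\cQ_N$, put $e=bb'-2ac'-2a'c$. The discriminant of $Q-Q'$ is $2(d-e)$ and is divisible by $4N$. Hence
\[ e=d-2Nj\quad(j\in\Z),\qquad |e^2-d^2|=4Nn,\quad n:=|j(d-Nj)|. \]

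\begin{lemma}\label{lem:count}
If $Q\ne Q'$, then $n\ne0$. The pairs in $\cQ_N^2$ with the same invariant $e$ as $(Q,Q')$ form at most $2\tau(n)^2$ orbits under $\Gamma_0(N)$.
\end{lemma}
\begin{proof}
Write $X=X_Q$, $X'=X_{Q'}$, $Y=2X-r$ and $Y'=2X'-r$. Then
\begin{equation}\label{eq:cliff}
Y^2=Y'^2=d,\qquad YY'+Y'Y=2e.
\end{equation}
Identify $\Q^2$ with $K$ so that $X$ is multiplication by $\theta$. We have $Q'\neq-Q$ because $N\nmid r$. So $Y'\ne\pm Y$, and therefore $Y'\notin K$. It follows that the commutator $C=XX'-X'X$ is nonzero. By \eqref{eq:cliff}, $CY=-YC$ and $C^2=(e^2-d^2)/4$. So $C$ is a map $\xi\mapsto\kappa\bar\xi$ with $\kappa\in K^\times$, and $|\det C|=Nn\ne0$.

The matrices $1,Y,Y',YY'$ form a basis of $M_2(\Q)$, whose multiplication table is determined by \eqref{eq:cliff}. By the Skolem--Noether theorem, any pair with invariant $e$ therefore has matrices $g^{-1}Xg$, $g^{-1}X'g$ for some $g\in\GL_2(\Q)$. The lattice $\fa=g\Z^2$ is stable under $X$ and $X'$; in particular it is a fractional ideal. Its class modulo $\Q^\times$ determines the pair up to $\GL_2(\Z)$-conjugacy. By Section \ref{sec:forms}, this leaves at most two $\Gamma_0(N)$-orbits. It remains to show that at most $\tau(n)^2$ such $\fa$ occur modulo $\Q^\times$.

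In the basis of $\fa$ given by $g$, both $X$ and $X'$ have the shape $\begin{psmallmatrix}0&*\\0&r\end{psmallmatrix}$ modulo $N$. So the image of $C$ on $\fa/N\fa$ lies in the first coordinate line, which is the image of $\bar\theta=r-X$. In other words $\kappa\bar\fa\subset\mathfrak n\fa$, where the ideal $\mathfrak n=(N,\bar\theta)$ has norm $N$. Thus
\[ \kappa\,\bar\fa\,\fa^{-1}=\mathfrak n\mathfrak b \]
for an integral ideal $\mathfrak b$ of norm $n$. There are at most $\tau(n)$ choices of $\mathfrak b$.

Suppose that $\fa'$ gives the same $\mathfrak b$ as $\fa$. Then $\fa'\fa^{-1}$ is self-conjugate. After scaling $\fa'$ by a rational number, it is a product of distinct ramified primes, and is determined by its norm $m\mid d$. The group $\fa/\fa'$ is cyclic of order $m$, so $X$ and $X'$ commute on it, and $C\fa\subset\fa'$. Hence $m\mid Nn$, and so $m\mid n$. This leaves at most $\tau(n)$ choices of $\fa'$.
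\end{proof}

\subsection{Pairs of tubes}
The set $U_Q=\{z:\bigl|a|z|^2+bx+c\bigr|\le y\sqrt d\}$ consists of the points within distance $R=\operatorname{arsinh}1$ of $S_Q$.

\begin{lemma}\label{lem:tube}
If $Q\neq Q'$ and $U_Q$ meets $U_{Q'}$, then $|e|<4d$ and $\mu(U_Q\cap U_{Q'})\ll\log d$.
\end{lemma}
\begin{proof}
Use $\SL_2(\R)$ to move $Q$ to $\sqrt d\,[0,1,0]$ and $Q'$ to some $\sqrt d\,[\alpha,\beta,\gamma]$. Then $\beta=e/d$ and $4\alpha\gamma=\beta^2-1$, and $U_Q$ is the sector $|x|\le y$. At a point of the intersection, $t=|z|$ satisfies
\[ \beta^2-1+(\alpha t-\gamma/t)^2=(\alpha t+\gamma/t)^2\le(1+|\beta|/\sqrt2)^2. \]
This forces $|\beta|<4$, and then $|\gamma|\ll t\ll1/|\alpha|$. Since $|4\alpha\gamma|=|e^2-d^2|/d^2\ge d^{-2}$, the variable $\log t$ is confined to an interval of length $O(\log d)$. This bounds the area.
\end{proof}

\subsection{Proof of Proposition \ref{prop:restrict}}
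For holomorphic $F$, the function $\phi=y|F|$ satisfies
\begin{equation}\label{eq:mean}
\phi(z)\ll\int_{\operatorname{dist}(w,z)\le R}\phi(w)\,d\mu(w).
\end{equation}
Indeed, the weight two action of $\SL_2(\R)$ reduces this to the mean value inequality at $z=i$. Let $\nu(z)$ be the number of $Q\in\cQ_N$ with $z\in U_Q$. Integrate \eqref{eq:mean} along the geodesics, noting that each ball meets $S_Q$ in length at most $2R$, and unfold. This gives
\[ \sum_A\int_{\cC_A(N)}|F|\,|dz|\ll\int_{Y_0(N)}\phi\,\nu\,d\mu\le\|F\|_N\Bigl(\int_{Y_0(N)}\nu^2\,d\mu\Bigr)^{1/2}. \]
The last integral unfolds to a sum over $\Gamma_0(N)$-orbits of pairs $(Q,Q')$, each contributing the area of $U_Q\cap U_{Q'}$ modulo the stabilizer of the pair. By \eqref{eq:length}, the pairs with $Q=Q'$ contribute $O(\sqrt d\log d)$. By Lemmas \ref{lem:count} and \ref{lem:tube}, the others contribute
\[ \ll\log d\sum_{0<|j|\le3d/N}\bigl(\tau(|j|)^4+\tau(|d-Nj|)^4\bigr)\ll\frac dN(\log d)^{16}. \]
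Here we used $(d,N)=1$ and the standard estimate \cite[Theorem 2]{Sh}: the sum of $\tau(m)^4$ over $m\le M$ in a reduced residue class modulo $N\le\sqrt M$ is $O(MN^{-1}(\log M)^{15})$. As $\sqrt d\le d/N$, this proves the proposition, and with it Theorem \ref{thm:main}. \qed

\section{The level aspect}\label{sec:level}
Constants in this section do not depend on $p$. We use Zagier's fundamental polygon $\mathcal F$ for $\Gamma_0(p)$ (see \cite{Za} and \cite[\S4.2]{No}). It has two sides ending at $\infty$, paired by $T$, and two ending at $0$, paired by $\begin{psmallmatrix}1&0\\p&1\end{psmallmatrix}$. The remaining sides are the arcs
\[ s_a=\{(a+w)/p: w\in\Hb,\ |w|=1,\ |\Re w|\le1/2\},\qquad 0<a<p, \]
and $M_a$ maps $s_{a^*}$ to $s_a$ by $(a^*+w)/p\mapsto(a-1/w)/p$. The midpoint of a side paired with itself counts as a vertex. Our use of Stokes' theorem below follows Zagier's computation of the Petersson norm in \cite{Za}.

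\begin{lemma}\label{lem:hodge}
Let $B$ be basic and let $\omega$ belong to the dual basis. Then $\langle v_E,\omega\rangle\in\{0,\pm1\}$, and in cohomology $\omega=\langle v_E,\omega\rangle\omega_E+\Re(g\,dz)$ with $g\in S_2(p)$ and $\|g\|_p\ll\sqrt p$.
\end{lemma}
\begin{proof}
Glue the paired sides of $\partial\mathcal F$ and identify the two cusps, obtaining a graph. A homomorphism $\Gamma_0(p)\to\R$ assigns to each oriented edge its value on the corresponding side pairing. By Poincar\'e's theorem, the only constraints are Kirchhoff's law at the non-cuspidal vertices, and these imply the law at the last vertex. So $H^1(Y_0(p),\R)$ is the space of circulations on the graph. The edges in $B$ give coordinates on this space, so the other edges form a forest, and $\omega$ is the unit circulation around one cycle. Thus $\omega$ takes values in $\{0,\pm1\}$ on all side pairings, as was also shown in \cite[\S4.1]{No}.

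Integrating the Fourier series of $\omega_E$ from $(a^*+i)/p$ to $(a+i)/p$ gives
\[ \langle M_a,\omega_E\rangle\ll1+\frac1p\sum_{n\ge1}\frac{\sigma_1(n)}ne^{-2\pi n/p}\ll1. \]
The class $\omega-\langle v_E,\omega\rangle\omega_E$ vanishes on $v_E$, so it is $\Re(g\,dz)$ for a cusp form $g$. A primitive $u$ of $\Re(g\,dz)$ on $\Hb$ changes by $O(1)$ under each $M_a$ and is invariant under parabolic elements. Stokes' theorem and \eqref{eq:mean} now give
\[ \|g\|_p^2=\int_{\partial\mathcal F}u\,\Im(g\,dz)\ll\sum_a\int_{s_a}|g|\,|dz|\ll\int_{Y_0(p)}y|g|\,d\mu\ll\sqrt p\,\|g\|_p. \]
For the middle inequality, note that $z\mapsto pz$ takes the $\Gamma_0(p)$-translates of the $s_a$ to translates of one compact arc by distinct elements of $\mathrm{PSL}_2(\Z)$. Their $R$-neighbourhoods therefore have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Each $\chi\in H^\perp$ is a genus character, attached to a factorization $d=d_1d_2$. As in \cite{No}, we quote three facts about the normalized eigenforms $f\in S_2(p)$, from \cite[Theorem 6.3.1]{Po}, \cite[Theorem 1]{PY} and \cite{HL} respectively:
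\begin{gather*}
|W_p(f,\chi)|^2\ll\sqrt d\,L(\tfrac12,f\otimes\chi_{d_1})L(\tfrac12,f\otimes\chi_{d_2}),\\
\sum_fL(\tfrac12,f\otimes\chi_{d_i})^3\ll_\eps(p|d_i|)^{1+\eps},\qquad \|f\|_p^2\gg_\eps p^{1-\eps}.
\end{gather*}
The central values are nonnegative and there are $O(p)$ forms $f$. For $g$ as in Lemma \ref{lem:hodge}, the Cauchy--Schwarz and H\"older inequalities give
\[ |W_p(g,\chi)|^2\le\|g\|_p^2\sum_f\frac{|W_p(f,\chi)|^2}{\|f\|_p^2}\ll_\eps p^{1+\eps}d^{5/6+\eps}. \]
Hence $\|v_H-E_Hv_E\|_B\ll_\eps p^{1/2+\eps}d^{5/12+\eps}$. Divide by $-E_H$ and use Proposition \ref{prop:eis}. Since $\|v_E\|_B=1$, rescaling $v_H/|E_H|$ to have norm one at most doubles its distance from $-v_E$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:siegel}}
Nothing in this appendix is new. We condense Granville's account \cite{Gr} of the argument of \cite{OA}, which incorporates simplifications by Green, van Dijk and Pollack. Call $q$ inert if $\chi_D(q)=-1$. We claim that for $M\ge3$,
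\begin{equation}\label{eq:inert}
\sum_{q\le M,\ q\text{ inert}}\frac{\log q}q\le\frac12\log M+O(\log|D|+\log\log M).
\end{equation}
Let $\ell$ be the largest inert prime up to $M$. We may assume that it exists and exceeds both $|D|$ and a large constant, since otherwise \eqref{eq:inert} follows from Mertens' estimate. Put $w=\lfloor\log\ell\rfloor$. There are $h\asymp\ell^2/w$ monomials $X^iY^j$ with $i+wj<\ell$, and the sum $S$ of their exponents $i$ satisfies $S\asymp h\ell$. Form the matrix with one row for each monomial and with entries $\partial_X^n(X^iY^j)(\alpha,\bar\alpha)$. The columns are indexed by $0\le n\le\ell/w$ and by $\alpha=u+v\sqrt D$ with integers $0\le u,v\le2\sqrt\ell$.

For an odd inert prime $q$ we have $\bar\alpha\equiv\alpha^q\bmod q$. A linear relation among the rows over the field $\Z[\sqrt D]/(\ell)$ would therefore give a nonzero polynomial $\sum c_{ij}X^{i+\ell j}$ vanishing to order greater than $\ell/w$ at more than $4\ell$ points. This is impossible, as its degree is less than $\ell+\ell^2/w$. So some $h\times h$ minor $\Delta$ is nonzero. Expanding the determinant shows that both $\log|\Delta|$ and $\log|\bar\Delta|$ are at most $S\log(4\sqrt{\ell|D|})+O(h\ell)$.

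Let $q>w$ be inert. Replacing $X^iY^j$ by $X^{i-qt}(X^q-Y)^tY^j$, where $t=\lfloor i/q\rfloor$, is a unitriangular row operation for the ordering by $i+wj$. The new row is divisible by $q^t$, because $\partial_X$ preserves the ring $\Z[X,Y,(X^q-Y)/q]$. So $q$ divides $\Delta$ at least $S/q-h$ times. Taking norms, we obtain
\[ \sum_{w<q\le\ell,\ q\text{ inert}}(S/q-h)\log q\le S\log(4\sqrt{\ell|D|})+O(h\ell). \]
Dividing by $S$ and restoring the primes $q\le w$ gives \eqref{eq:inert}.

Now let $\beta\in(0,1)$ be a zero of $L(s,\chi_D)$, and put $\sigma=1+1/\log M$. Hadamard's formula gives
\[ \sum_{q\le M,\ q\text{ not inert}}\frac{\log q}q\ll-\frac{\zeta'}\zeta(\sigma)-\frac{L'}L(\sigma,\chi_D)\le\frac1{\sigma-1}-\frac1{\sigma-\beta}+O(\log|D|). \]
With \eqref{eq:inert} and Mertens' estimate, this yields
\[ \log M\ll(1-\beta)(\log M)^2+\log|D|+\log\log M. \]
Taking $M$ to be a large fixed power of $|D|$ gives $1-\beta\gg1/\log|D|$. \qed

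\end{document}
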